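\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Scl}{\Sigma\mathrm{cl}}
\newcommand{\dcl}{\mathrm{dcl}}
\newcommand{\bdd}{\mathrm{bdd}}
\newcommand{\cb}{\mathrm{Cb}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\lstp}{\mathrm{Lstp}}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}
\def\Notind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\mathchardef
\nn="3236\hss$#1\nn$\kern1.4\wd0\hss}\hbox to 0pt{\hss$#1\mid$\hss}\lower.9\ht0
\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\nind{\mathop{\mathpalette\Notind{}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
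\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Ampleness, back and forth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{simple; one-based; $n$-ample; internal; analysable; closure;
canonical base property}
\subjclass[2020]{03C45}

\begin{abstract}
Palac\'\i n and Wagner \cite{pw} have shown that in a simple theory
analysability preserves the failure of $n$-$\Sigma$-ampleness, and also of
its weak form. We give a short proof which covers both forms at once and
uses neither levels nor domination. It rests on one lemma about canonical
bases, applied twice in opposite directions.
\end{abstract}
\maketitle

\section{Introduction}

One-basedness is the strongest in a series of restrictions on forking in a
simple theory. It asks of a partial type over $A$ that
$\cb(a/B)\in\bdd(Aa)$ whenever $a$ is a tuple of its realizations and $B$
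contains $A$. The next restriction is Hrushovski's CM-triviality
\cite{udi93}; the whole series, non-$n$-ampleness for $n\ge1$, was defined
by Pillay \cite{pi00}, with a later adjustment by Evans \cite{ev03}. One
would like these properties to pass from a family of types to everything
analysable in it. For one-basedness Wagner \cite{wa04} proved this in all
simple theories, following special cases due to Hrushovski and
Chatzidakis. For arbitrary $n$, Pillay \cite{pi00} treated superstable
theories of finite rank. The general theorem is due to Palac\'\i n and
Wagner \cite[Theorem 4.20]{pw}. They work modulo an invariant family
$\Sigma$ of partial types, which leads to two notions, $n$-$\Sigma$-ampleness
and weak $n$-$\Sigma$-ampleness, and show that the failure of either is
preserved under analysability. From this they deduce a weak form of the
canonical base property, obtained in finite rank by Chatzidakis \cite{zoe}.

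The proof in \cite{pw} first reduces analysability to internality.
Generalizing a result of Buechler \cite{bue08}, it shows that an analysable
tuple is dominated by its first level. The internal case is then assembled
from preservation lemmas for taking closures, adding parameters and
forgetting parameters. Further lemmas on unions are needed if the analysing
types are only assumed to be non-ample one at a time.

We shall instead modify a witness $a_0,\ldots,a_n$ of ampleness directly.
If an analysable tuple $x$ forks with $y$, then it forks with an internal
element in the bounded closure of $y$. We apply this to $a_n$ and $a_0$, and
then to the resulting element and $a_n$. This yields realizations of the
analysing types which fork with $a_0$ and depend on the witness only through
$a_n$. One computation, the same for both notions of ampleness, shows that
they can take the place of $a_n$. The lemma can be made to select one
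analysing type, so unions need no separate treatment, and it also gives
the independence property of $\Sigma$-closure that we need. The ingredients
have antecedents in \cite{pi95,wa00,wa04,pw}, which are indicated where
they occur; the gain lies in how few of them are required.

We work with hyperimaginaries in a monster model of a simple theory, and
use the forking calculus of \cite{wa00} freely. Tuples may be infinite. We
write $a_{<i}$ for $(a_j:j<i)$ and $a_{\le i}$ for $(a_j:j\le i)$. Numbers
quoted from \cite{pw} refer to its version of 4 September 2012.

\section{Analysability and forking}

In this section $\Phi$ is an $A$-invariant family of partial types. A
member of $\Phi$ is {\em over} $B$ if its parameters lie in $B$.

\begin{definition}
The type $\tp(a/A)$ is
\begin{itemize}
\item {\em $\Phi$-internal} if $a\in\dcl(Bb)$ for some $B\supseteq A$ with
$B\ind_Aa$ and some tuple $b$ of realizations of members of $\Phi$ over $B$;
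\item {\em $\Phi$-analysable} if $a\in\bdd(Aa_{<\alpha})$ for some sequence
$(a_i:i<\alpha)$ in $\dcl(Aa)$ such that every $\tp(a_i/Aa_{<i})$ is
$\Phi$-internal.
\end{itemize}
A partial type over $A$ is $\Phi$-analysable if all its completions over $A$
are, and a family is $\Phi$-analysable if all its members are.
\end{definition}

Besides the forking calculus, we only use the following basic facts
\cite[Sections 3.3 and 3.4]{wa00}.

\begin{fact}\label{basic}
\begin{enumerate}
\item The canonical base $z=\cb(x/Y)$ of $\lstp(x/Y)$ satisfies
$z\in\bdd(Y)$ and $x\ind_zY$. It is definable over any infinite Morley
sequence in $\lstp(x/Y)$, and $z\in\bdd(Z)$ whenever $Z\subseteq\bdd(Y)$ and
$x\ind_ZY$.
\item An extension of a $\Phi$-analysable type is $\Phi$-analysable. A tuple
of elements which are $\Phi$-analysable over $A$ is $\Phi$-analysable
over~$A$. If $\tp(a/A)$ and $\tp(b/Aa)$ are $\Phi$-analysable, so is
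$\tp(b/A)$.
\end{enumerate}
\end{fact}

Our lemma refines the usual construction of internal elements as canonical
bases \cite[Proposition 3.4.12]{wa00}. The passage to the first forking step
of an analysis is taken from the proof of \cite[Theorem 3.6(1)]{pw}. The
case $A'\neq A$ is only needed for Lemma \ref{closure}.

\begin{lemma}\label{reflect}
Let $A\subseteq A'$ and $y\ind_AA'$. Suppose $\tp(x/A')$ is
$\Phi$-analysable and $x\nind_{A'}y$. Then there is $y'\in\bdd(Ay)$ with
$x\nind_{A'}y'$ such that $\tp(y'/A)$ is internal in the family of
$A$-conjugates of a single $\pi\in\Phi$.
\end{lemma}

\begin{proof}
Take an analysis $(x_i:i<\alpha)$ of $x$ over $A'$. By finite character
there is a least $i$ with $x_{\le i}\nind_{A'}y$, and $x_{<i}\ind_{A'}y$. By
internality $x_i\in\dcl(Df)$, where $D\supseteq A'x_{<i}$ is independent of
$x_i$ over $A'x_{<i}$, and $f$ is a tuple of realizations of members of
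$\Phi$ over $D$. We may choose $Df$ independent of $xy$ over $A'x_{\le i}$,
whence $D\ind_{A'x_{<i}}y$. Since $x_{\le i}$ lies both in $\dcl(Df)$ and in
$\dcl(A'x)$, we get
\begin{equation}\tag{$*$}
D\ind_Ay,\qquad Df\nind_Ay,\qquad Df\ind_{A'x}y.
\end{equation}
Well-order $f$, and let $k$ be least with $Df_{\le k}\nind_Ay$. Replacing
$D$ by $Df_{<k}$ and $f$ by $f_k$ preserves $(*)$. So we may assume that $f$
is one realization of one $\pi\in\Phi$.

Put $y'=\cb(Df/Ay)\in\bdd(Ay)$. Then $y'\nind_ADf$ by $(*)$. As
$y'\ind_AA'$ and $y'\ind_{A'x}Df$, transitivity forces $y'\nind_{A'}x$.
Finally, $y'$ is definable over a Morley sequence $(D_jf_j:j<\omega)$ in
$\lstp(Df/Ay)$, and each $f_j$ realizes an $A$-conjugate of $\pi$ over
$D_j$. The $D_j$ are independent over $Ay$, and each is independent of $y$
over $A$. Hence their union is independent of $y$, and so of $y'$, over $A$.
This is the required internality.
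\end{proof}

\begin{corollary}\label{twice}
Suppose $\tp(a/A)$ is $\Phi$-analysable and $a\nind_Ac$, and let
$N\supseteq Aac$. Then there are $\pi\in\Phi$, a set $B\supseteq A$ and a
finite tuple $b$ of realizations of $A$-conjugates of $\pi$ over $B$ with
$$B\ind_AN,\qquad Bb\ind_{Aa}N,\qquad b\nind_Bc.$$
\end{corollary}

\begin{proof}
We use Lemma \ref{reflect} with $A'=A$. For $(x,y)=(a,c)$ it yields
$c'\in\bdd(Ac)$ with $a\nind_Ac'$ such that $\tp(c'/A)$ is $\Phi$-internal,
hence $\Phi$-analysable. For $(x,y)=(c',a)$ it then yields $a'\in\bdd(Aa)$
with $c'\nind_Aa'$ such that $\tp(a'/A)$ is internal in the $A$-conjugates
of some $\pi\in\Phi$. Let $B$ and $b$ witness this internality, chosen with
$Bb\ind_{Aa'}N$. Then $B\ind_AN$ and $Bb\ind_{Aa}N$. As $a'\in\dcl(Bb)$
forks with $c$ over $A$ and $B$ does not, $b\nind_Bc$. By finite character
a finite subtuple of $b$ will do.
\end{proof}

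\section{$\Sigma$-closure}

From now on $\Sigma$ is an $\emptyset$-invariant family of partial types.

\begin{definition}
We write $\Scl(A)$ for the {\em $\Sigma$-closure} of $A$, which consists of
the hyperimaginaries whose type over $A$ is $\Sigma$-analysable.
\end{definition}

By Fact \ref{basic}(2) this is a closure operator. It contains bounded
closure, and equals it if $\Sigma$ is empty. Since $\Scl(A)$ need not be
small, independence statements involving it are read in a larger saturated
model. Sets named by a single letter are small.

{\em For the rest of the paper $\cl$ denotes either $\bdd$ or $\Scl$.} In
both cases $\bdd(A)\subseteq\cl(A)\subseteq\Scl(A)$. The next statement is a
form of \cite[Lemma 3]{wa04}; we include a proof, as it follows at once from
Lemma \ref{reflect}.

\begin{lemma}\label{closure}
If $N$ is boundedly closed, $Z\subseteq N$ and $X\ind_ZN$, then
$$\cl(ZX)\ind_{N\cap\cl(Z)}N.$$
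\end{lemma}

\begin{proof}
It is enough to treat $\cl=\Scl$. Put $A=N\cap\cl(Z)$, so $X\ind_AN$ and
$N\cap\cl(A)=A$. If the conclusion fails, some finite tuple $x$ from
$\cl(ZX)$ forks with $N$ over $A'=AX$. By Lemma \ref{reflect} for the family
$\Sigma$, it forks over $A'$ with some $y'\in N\cap\cl(A)=A$, which is
absurd.
\end{proof}

\begin{corollary}\label{closure2}
If $X\ind_ZY$, then $X\ind_{\cl(Z)}Y$ and $Y\cap\cl(ZX)\subseteq\cl(Z)$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{closure} to $N=\bdd(ZY)$. The first assertion follows by
enlarging the base to $\cl(Z)$. For the second, an element of
$Y\cap\cl(ZX)$ is independent of itself over $N\cap\cl(Z)$, and hence
bounded over this set.
\end{proof}

\section{$\Sigma$-ampleness, ordinary and weak}

Fix $n\ge1$. The operator $\cl$ allows us to state Definitions 4.1 and 4.10
of \cite{pw} together.

\begin{definition}\label{ample}
Tuples $a_0,\ldots,a_n$ form a {\em witness} over $A$ if
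\begin{enumerate}
\item $a_n\nind_{\cl(A)}a_0$;
\item $a_{i+1}\ind_{\cl(Aa_i)}a_{<i}$ for $1\le i<n$;
\item $\cl(Aa_{\le i})\cap\Scl(Aa_{<i}a_{i+1})=\cl(Aa_{<i})$ for $0\le i<n$.
\end{enumerate}
Suppose that over some $A$ there is a witness in which $a_n$ is a tuple of
realizations of members of $\Phi$ over $A$. Then the family $\Phi$ is
{\em $n$-$\Sigma$-ample} if $\cl=\Scl$, and {\em weakly $n$-$\Sigma$-ample}
if $\cl=\bdd$. A partial type $\pi$ has either property if $\{\pi\}$ does.
\end{definition}

For empty $\Sigma$ both notions are $n$-ampleness. In the next proof,
choosing the new last term independently over the old one is as in
\cite[Lemma 4.13]{pw}. The use of a canonical base for condition (3) adapts
\cite[Lemma 3.20]{pw}, which goes back to \cite[Lemma 3.5.6]{wa00} and
\cite[Fact 2.4]{pi95}.

\begin{proposition}\label{replace}
Let $a_0,\ldots,a_n$ be a witness over $A$, and suppose $\tp(a_n/A)$ is
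analysable in an $A$-invariant family $\Phi$. Then there are $\pi\in\Phi$, a
set $B\supseteq A$ and a finite tuple $b$ of realizations of $A$-conjugates
of $\pi$ over $B$ such that $a_0,\ldots,a_{n-1},b$ is a witness over $B$.
\end{proposition}

\begin{proof}
Put $N=\bdd(Aa_0\ldots a_n)$. Enlarging $A$ to $N\cap\cl(A)$ changes neither
$N$ nor any closure in Definition \ref{ample}, and preserves analysability.
So we may assume $A=N\cap\cl(A)$. By (1) and Corollary \ref{closure2} we
have $a_n\nind_Aa_0$. Corollary \ref{twice} thus gives $\pi$, $B$ and $b$ with
$$B\ind_AN,\qquad Bb\ind_{Aa_n}N,\qquad b\nind_Ba_0.$$
Put $b_n=b$, and $b_j=a_j$ for $j<n$. Then
\begin{equation}\tag{$\dagger$}
Bb_j\ind_{Aa_j}N\qquad\text{for all }j\le n.
\end{equation}
We check the three conditions for $b_0,\ldots,b_n$ over $B$.

(1) Lemma \ref{closure} gives $\cl(B)\ind_AN$, whence $\cl(B)\ind_Ba_0$. So
$b\nind_Ba_0$ implies $b\nind_{\cl(B)}a_0$.

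(2) Let $1\le i<n$ and $Z=N\cap\cl(Aa_i)$. Lemma \ref{closure} with $X$ empty
gives $a_{<i}\ind_Z\cl(Aa_i)$, so $a_{<i}\ind_Za_{i+1}$ by condition (2)
over $A$. Moreover $a_{<i}\ind_{Za_{i+1}}Bb_{i+1}$ by $(\dagger)$. By
transitivity $a_{<i}\ind_{ZB}b_{i+1}$. As $\cl(ZB)=\cl(Ba_i)$, Corollary
\ref{closure2} yields $a_{<i}\ind_{\cl(Ba_i)}b_{i+1}$.

(3) Let $i<n$. Consider $x\in\cl(Ba_{\le i})\cap\Scl(Ba_{<i}b_{i+1})$, and put
$z=\cb(Bx/N)$. By $(\dagger)$ we have $B\ind_{Aa_{\le i}}N$ and
$Bb_{i+1}\ind_{Aa_{<i}a_{i+1}}N$. Lemma \ref{closure}, for $\cl$ and for
$\Scl$ respectively, shows that $Bx$ is independent of $N$ over each of
$$N\cap\cl(Aa_{\le i})\qquad\text{and}\qquad N\cap\Scl(Aa_{<i}a_{i+1}).$$
Hence $z$ lies in both sets, and $z\in\cl(Aa_{<i})$ by condition (3) over
$A$. Now $N\ind_{Bz}x$ and $x\in\cl(BN)$, so Corollary \ref{closure2} gives
$x\in\cl(Bz)\subseteq\cl(Ba_{<i})$. The reverse inclusion in (3) is trivial.
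\end{proof}

We obtain \cite[Theorem 4.20]{pw}, together with its version for individual
types.

\begin{theorem}\label{main}
Let $\Phi$ and $\Psi$ be $\emptyset$-invariant families of partial types
such that $\Psi$ is $\Phi$-analysable. If $\Psi$ is (weakly)
$n$-$\Sigma$-ample, then so is $\Phi$. In fact, so is some single member of
$\Phi$.
\end{theorem}

\begin{proof}
Let $a_0,\ldots,a_n$ be a witness for $\Psi$ over $A$. Then $\tp(a_n/A)$ is
$\Phi$-analysable by Fact \ref{basic}(2), and Proposition \ref{replace}
produces a witness $a_0,\ldots,a_{n-1},b$ for $\Phi$ over some $B$. This
proves the first assertion.

For the second, let $\Phi_B$ consist of the members of $\Phi$ over $B$. Each
of them is its own only $B$-conjugate, and $\tp(b/B)$ is $\Phi_B$-internal.
Apply Proposition \ref{replace} once more, over $B$ and to $\Phi_B$.
\end{proof}

\section{The weak canonical base property}

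The deduction of \cite[Corollary 5.2]{pw} from the theorem now runs as
follows. That result is the case where $\Phi$ is the family of regular types,
in a theory where every type is analysable in them.

\begin{corollary}
Let $\Phi$ be $\emptyset$-invariant, and let $\Sigma$ consist of those of its
members which are not one-based. If $\tp(a/A)$ is $\Phi$-analysable, then
$\cb(a/Ab)\in\Scl(Aa)$ for every $b$.
\end{corollary}

\begin{proof}
We first show that no $\pi\in\Phi$ is weakly $1$-$\Sigma$-ample. Suppose
$a_1$ is a tuple of realizations of $\pi$, which is over $B$, and
$$\bdd(Ba_0)\cap\Scl(Ba_1)=\bdd(B).$$
If $\pi$ is one-based, $\cb(a_1/Ba_0)$ lies in this intersection. If
$\pi\in\Sigma$, then $a_1\in\Scl(B)$, and $\Scl(B)\ind_Ba_0$ by Lemma
\ref{closure} with $N=\bdd(Ba_0)$. In both cases $a_1\ind_Ba_0$.

By Theorem \ref{main} the family of conjugates of $\tp(a/A)$ is not weakly
$1$-$\Sigma$-ample. Put $c=\cb(a/Ab)$ and $C=\bdd(Ac)\cap\Scl(Aa)$. Then
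$\bdd(Cc)\cap\Scl(Ca)=C$, so we must have $a\ind_Cc$. Hence $a\ind_CAb$, and
$c\in C\subseteq\Scl(Aa)$.
\end{proof}

\section{Final remarks}

The two applications of Lemma \ref{reflect} in Corollary \ref{twice} serve
different purposes. The first turns analysability into internality, but
produces an element on the side of $a_0$, where it cannot serve as the last
term of a witness. The second carries it back to the side of $a_n$. As the
intermediate element is internal, we never need to know that the canonical
base of an analysable type is analysable, and as we only follow the forking
with $a_0$, we never need an element which dominates $a_n$.

Pillay's original definition \cite{pi00} has $a_n$ in place of $a_{i+1}$ in
condition (2). Proposition \ref{replace} and Theorem \ref{main} hold for that
variant as well: in the verification of (2), replace the index $i+1$ by $n$
throughout.

\end{document}
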